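# Loewy lengths of the descent algebras of types B and D in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saliola proved that the descent algebra of $D_{2m+1}$ has Loewy length $m+2$ when the characteristic of the field does not divide the group order. We show that this holds in every characteristic except $2$, where the Loewy length is $2m+1$. More generally, we determine the Loewy length of every indecomposable projective right module for the descent algebras of $B_n$ and $D_n$, over every field.

## 1. Results

Let $k$ be a field of characteristic $p\ge 0$, and let $\Sigma_k(W)$ be the descent algebra of a finite Coxeter group $W$. Write $\operatorname{LL}$ for Loewy length.

**Previous work.** For the symmetric group on $n\ge3$ letters the Loewy length is $n-1$. This is due to Garsia–Reutenauer [GR] and Atkinson [At] for $p=0$, and to Atkinson–van Willigenburg [AW] for $p>0$.

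For $p=0$, Bonnafé and Pfeiffer [BP] obtained $\lceil n/2\rceil$ for $B_n$ and for $D_n$ with $n$ even, and the lower bound $m+2$ for $D_{2m+1}$. Saliola [S1] proved the matching upper bound when $p\nmid |W|$, that is, when $p=0$ or $p>n$.

For smaller primes the radical and the simple modules are known [APW]. Benson and Lim [BL] showed that the radical layers agree with those in characteristic zero when $p$ is sufficiently large. Erdmann and Lim [EL] determined the representation type, and they note that the quiver, on which the method of [S1] depends, is unknown in general when $p$ divides $|W|$.

Throughout, $W$ is $B_n$ with $n\geq2$ or $D_n$ with $n\ge4$.

**Theorem A.** *Over every field, the Loewy length of $\Sigma_k(W)$ is as follows.*

| $W$ | $p\ne2$ | $p=2$ |
|---|---|---|
| $D_{2m+1}$ | $m+2$ | $2m+1$ |
| $D_{2m}$ | $m$ | $2m$ |
| $B_n$ | $\lceil n/2\rceil$ | $n+1$ |

To state the finer result, define *shapes* as follows. In type $B_n$ a shape is a partition $\lambda$ with $|\lambda|\le n$. In type $D_n$ we also require $|\lambda|\ne n-1$, and each partition of $n$ into even parts gives two *signed* shapes $\lambda^\pm$.

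Let $\ell(\lambda)$, $\operatorname{ev}(\lambda)$ and $\operatorname{od}(\lambda)$ be the numbers of parts, even parts and odd parts. Put
$$
h(\lambda)=\begin{cases}\operatorname{ev}(\lambda)+\frac12(\operatorname{od}(\lambda)+1)&\text{if }W=D_n,\ n\text{ is odd and }|\lambda|=n,\\[2pt] \lfloor \ell(\lambda)/2\rfloor&\text{otherwise.}\end{cases}
$$
A shape is *rectangular* if all its parts are equal. It is *reduced* if $p=0$ or no part is divisible by $p$. For $p\neq2$, the reduced shapes index the indecomposable projective right $\Sigma_k(W)$-modules $P_\lambda$ (see Lemma 3.2).

**Theorem B.** *Let $p\ne2$ and let $\lambda$ be a reduced shape. The module $P_\varnothing$ is simple.*

1. *If $\lambda$ is not rectangular, then $\operatorname{LL}(P_\lambda)=1+h(\lambda)$.*
2. *Let $\lambda=(a^\ell)$ with $\ell\ge1$. Put $s=\lfloor\ell/p\rfloor$, with $s=0$ if $p=0$. Put $\delta=1$ if $W=D_n$, $a\ell=n$ and $a>1$ is odd, and put $\delta=0$ otherwise. Then*
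$$
\operatorname{LL}(P_\lambda)=\begin{cases}1+s+\delta&\text{if }p=0\text{ or }\ell\le p,\\ 1+\max\{s+\delta,\ h(pa,a^{\ell-p})\}&\text{if }\ell>p>0.\end{cases}
$$

*If $p=2$, the algebra is local unless $W=D_n$ with $n$ odd. In that case there are two indecomposable projective right modules, of Loewy lengths $2$ and $n$.*

To my knowledge, both theorems are new for the primes dividing $|W|$, and in type $D$ Theorem B is new even in characteristic zero.

The proof does not use the quiver. We express multiplication by substitutions in a free algebra. A change of basis that involves only the denominator $2$ then makes the regular representation triangular with respect to $h$. The function $h$ is suggested by the count of even and odd blocks in [S1].

## 2. Multiplication as substitution

Let $\mathcal F_W$ be the face monoid of the reflection arrangement of $W$. If $v\in F$ and $v'\in G$, then $FG$ is the face containing $v+\varepsilon v'$ for small $\varepsilon>0$. Put
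$$A=(k\mathcal F_W)^W,\qquad R=\operatorname{rad}A.$$
Bidigare's theorem ([Bi], [Br, Theorem 7]) says that the orbit sums of faces have the same integer structure constants as Solomon's basis, with the order of multiplication reversed. Thus $A\cong\Sigma_k(W)^{\mathrm{op}}$ over every field, and the modules in Theorem B are left ideals $Ae$. We write $*$ for the product of face algebras when it could be confused with concatenation.

For $v\in\mathbb R^n$ put $v_{-i}=-v_i$. The type $B$ face of $v$ is encoded by $F=(F_0;F_1,\dots,F_r)$. Here $F_0\subseteq\{1,\dots,n\}$ indexes the zero coordinates, and $F_j\subseteq\{\pm1,\dots,\pm n\}$ is the set where $v$ takes its $j$th smallest positive value. The *type* of $F$ is $(|F_0|;|F_1|,\dots,|F_r|)$. Let $\operatorname{sgn}F\in\{0,\pm1\}$ be the sign of $v_1\cdots v_n$.

Let $H$ be the free associative ring on letters $S_1,S_2,\dots$, with $\deg S_d=d$ and $S_0=1$. For a composition $\alpha$ write $S^\alpha=S_{\alpha_1}S_{\alpha_2}\cdots$. Let $M$ be the free right $H$-module on $z_0,z_1,\dots$ and $y$, with $\deg z_c=c$ and $\deg y=0$. A subscript on a series or graded module denotes a homogeneous component. Embed $M_n$ in $\mathbb Z\mathcal F_{B_n}$ by
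$$
z_cS^\alpha=\sum_{F\text{ of type }(c;\alpha)}F,\qquad yS^\alpha=\sum_{F\text{ of type }(0;\alpha)}(\operatorname{sgn}F)\,F .
$$

Put $z=\sum_c z_c$ and $\sigma(t)=\sum_{d\ge0}S_dt^d$. For commuting variables $t_i$ and integers $\epsilon_i$, let
$$g=\sigma(t_1)^{\epsilon_1}\cdots\sigma(t_q)^{\epsilon_q},\qquad X_g=(zg)_n,\qquad Y_g=(yg)_n.$$
Let $\tilde g$ be the same product in reverse order, and let $\tilde g^-$ be $\tilde g$ with each $t_i$ replaced by $-t_i$. When all $\epsilon_i=1$ we write $X(t)$ and $Y(t)$. The coefficients of these two polynomials span $M_n$ for $q\geq n$.

The next lemma is a form of the multiplication rules of [BB] and [BW], in the language of noncommutative symmetric functions [G+, Ch].

**Lemma 2.1.** *Right multiplication by $X_g$ and $Y_g$ on $M_n$ is given by the substitutions*
$$
\begin{array}{llll}
X_g:& z_c\mapsto(zg)_c,& y\mapsto y,& S_d\mapsto(\tilde g\,\sigma(1)\,g)_d,\\
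Y_g:& z_c\mapsto y\,g_c,& y\mapsto z_0,& S_d\mapsto(\tilde g^-g)_d .
\end{array}
$$

*Proof.* First let all $\epsilon_i=1$, and put $t_0=1$. Then $X(t)$ is the sum, over $v\in\{-q,\dots,q\}^n$, of the face of $v$ weighted by $\prod_i t_{|v_i|}$. In $Y(t)$ each term is also multiplied by the sign of its face.

Fix a face $K$. Its closure contains at most one face $F$ of a given type. For this $F$, the equation $F\cdot\operatorname{face}(v)=K$ holds exactly when:

- $v$ vanishes on $K_0$ and is constant on every other block of $K$;
- its values on the successive blocks $K_i$, $i\ge1$, coming from $F_0$ are positive and strictly increasing;
- for each $j\geq1$, its values on the successive blocks of $K$ inside $F_j$ are strictly increasing.

The choices on $F_0$ are enumerated by $zg$. The choices on each other $F_j$ are enumerated by $\sigma(t_q)\cdots\sigma(t_1)\sigma(1)\sigma(t_1)\cdots\sigma(t_q)$. Also $\operatorname{sgn}K=\operatorname{sgn}F$ when $F_0=\varnothing$. This proves the first rule.

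For $Y(t)$ the value $0$ is forbidden. The sign of the face of $v$ is $\operatorname{sgn}K$ times a factor $(-1)^{|K_i|}$ for each block on which $v$ is negative. This proves the second rule.

Repeating variables gives both rules for all $\epsilon_i\ge0$. Each homogeneous component of $\sigma(t)^\epsilon=\sum_j\binom{\epsilon}{j}(\sigma(t)-1)^j$ is polynomial in $\epsilon$. So the rules hold for all integers $\epsilon_i$. ∎

In type $B$ the orbit sums are the $z_cS^\alpha$.

For type $D$, forgetting the coordinate hyperplanes gives a surjective homomorphism $\mathcal F_{B_n}\to\mathcal F_{D_n}$. A type $D$ face records the weak order of the $|v_i|$ and the signs of all coordinates, except for the sign of a unique coordinate of least absolute value. Hence the fibres are singletons, except for the triples
$$(\{i\};F_1,\dots),\qquad(\varnothing;\{i\},F_1,\dots),\qquad(\varnothing;\{-i\},F_1,\dots).$$
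The $D_n$-orbit sums are therefore the images of
$$z_cS^\alpha\quad(c\ge1),\qquad \tfrac12(z_0\pm y)S^\alpha\quad(\alpha_1\ge2).\tag{1}$$

**In Sections 3–5 we assume $p\ne2$** and extend scalars to $k$. In type $D$, the algebra $A$ is then the quotient of $M_n$ by the span of the elements
$$(2z_1-z_0S_1)S^\beta,\qquad yS_1S^\beta.\tag{2}$$
In type $B$, all statements involving $y$ or $Y$ are to be omitted.

## 3. A triangular basis

Define new free generators of $H$ and $M$ by
$$
T_d=S_d-\frac12\sum_{0<i<d}S_iS_{d-i},\qquad Z_c=z_c-\frac12\sum_{0<i\le c}z_{c-i}S_i ,
$$
keeping $y$. The *length* of a monomial is its number of letters $S_d$ (or $T_d$), $d\geq1$. Let $O(j)$ denote the span of the monomials of length at least $j$, or its image in $A$. This span is the same for both systems of generators. Corresponding monomials of length $j$ agree modulo $O(j+1)$.

The span of (2) is $(Z_1H+yT_1H)_n$. So $A$ has the following basis:

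- in type $B$, all $Z_cT^\alpha$ of degree $n$;
- in type $D$, the $Z_cT^\alpha$ with $c\ne1$ and the $yT^\alpha$ with $\alpha_1\ne1$, of degree $n$.

The *shape* of a basis element is the partition obtained by sorting $\alpha$. In type $D$, when $\alpha$ is a composition of $n$ into even parts, we use instead the two elements $(Z_0\pm y)T^\alpha$ and give them the corresponding signed shapes.

Put $\pi_d=\sum_i t_i^d$.

**Proposition 3.1.** *For each shape $\lambda$ there is an algebra homomorphism $\chi_\lambda:A\to k$ with the following property. If $b$ is a basis element of shape $\lambda$ and $x\in A$, then $b*x-\chi_\lambda(x)b$ is a combination of basis elements whose shapes $\mu$ satisfy*
$$\ell(\mu)>\ell(\lambda)\quad\text{and}\quad h(\mu)>h(\lambda).$$
*Coefficientwise,*
$$\chi_\lambda(X(t))=\prod_i(1+2\pi_{\lambda_i}),\qquad \chi_{\lambda^\pm}(Y(t))=\pm\prod_i2\pi_{\lambda_i},\tag{3}$$
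*and $\chi_\lambda(Y(t))=0$ for unsigned $\lambda$.*

*Proof.* Consider a substitution $S_d\mapsto(\sigma(\tau_1)\cdots\sigma(\tau_N))_d$. It has the form
$$S_d\mapsto c_dS_d+\sum_{i+j=d}c_{ij}S_iS_j+O(3),\qquad c_d=\sum_a\tau_a^d,\quad c_{ij}=\sum_{a<b}\tau_a^i\tau_b^j,$$
where $i,j\ge1$. Since $c_ic_j=c_{i+j}+c_{ij}+c_{ji}$, we get
$$T_d\mapsto c_dT_d+\tfrac12\sum_{i+j=d}(c_{ij}-c_{ji})T_iT_j+O(3).$$
For $X(t)$ the sequence $(\tau_a)$ is a palindrome, so $c_{ji}=c_{ij}$. For $Y(t)$, reversing the sequence negates it, so $c_{ji}=(-1)^{i+j}c_{ij}$. Computing also the terms of length at most one in the image of $Z_c$, we find
$$X(t):\qquad Z_c\mapsto Z_c+O(2),\quad y\mapsto y,\quad T_d\mapsto(1+2\pi_d)T_d+O(3),\tag{4}$$
with $Z_0$ fixed exactly. The substitution $Y(t)$ interchanges $Z_0$ and $y$, and for $d\geq1$ it gives
$$Y(t):\qquad\begin{cases}Z_d\mapsto O(2),\quad T_d\mapsto2\pi_dT_d+O(3)&(d\text{ even}),\\ Z_d\mapsto O(1),\quad T_d\mapsto O(2)&(d\text{ odd}).\end{cases}\tag{5}$$

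It suffices to treat $x=X(t)$ and $x=Y(t)$. Write $\ell=\ell(\lambda)$. Every shape satisfies $h(\mu)\ge\lfloor\ell(\mu)/2\rfloor$.

*Suppose $h(\lambda)$ is given by the second line of its definition.* Then any error term in $O(\ell+2)$ has the required form. So (4) settles $X(t)$.

For $Y(t)$ with $n$ even, the list consisting of $n-|\lambda|$ and the parts of $\lambda$ has an even number of odd entries. By (5), $b*Y(t)\in O(\ell+2)$ unless $|\lambda|=n$ and all parts are even. In that case $b=(Z_0\pm y)T^\alpha$, and $b*Y(t)\equiv\pm\prod_i(2\pi_{\lambda_i})\,b$ modulo $O(\ell+2)$.

For $Y(t)$ with $n$ odd, we have $|\lambda|<n$. The product lies in $yH_n\cap O(\ell+1)$. Its shapes $\mu$ have size $n$, so $h(\mu)\ge(\ell(\mu)+1)/2>\lfloor\ell/2\rfloor$.

*Suppose $W=D_n$, $n$ is odd and $|\lambda|=n$.* Give $T_d$ weight $1$ for odd $d$ and weight $2$ for even $d$. A word of degree $n$ and shape $\mu$ has weight $2h(\mu)-1$. In (4) and (5), every error term in the image of $T_d$ has greater length and greater weight than $T_d$. Under $Y(t)$ there is no main term, because $\lambda$ has an odd part. This proves the required formula.

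The maps $\chi_\lambda$ are diagonal entries of a triangular representation, so they are homomorphisms. ∎

The regular representation is faithful. Hence the $\chi_\lambda$ give all simple modules, $R=\bigcap_\lambda\ker\chi_\lambda$, and
$$R^j\subseteq\operatorname{span}\{\text{basis elements of shape }\mu: h(\mu)\ge j\}.\tag{6}$$

For $p>0$, a *splitting* replaces a part $pd$ by $p$ parts equal to $d$, keeping any sign. Since $p$ is odd, this preserves the parity of the parts and does not decrease $h$. Let $\lambda^\circ$ be the reduced shape obtained by repeated splitting. For $p=0$ put $\lambda^\circ=\lambda$. We recover the classification of simple modules (compare [APW]).

**Lemma 3.2.** *We have $\chi_\lambda=\chi_\mu$ if and only if $\lambda^\circ=\mu^\circ$. The two characters agree on $X(t)$ if and only if $\lambda^\circ$ and $\mu^\circ$ agree up to sign.*

*Proof.* Splitting preserves (3), by the Frobenius identity.

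Suppose two different reduced partitions give the same value on $X(t)$. With one variable we get $\prod_a(1+2t^a)^{r_a}=1$, where the $a$ are nonzero in $k$ and the integers $r_a$ are not all zero. Taking $p$th roots if necessary, we may assume that some $r_a$ is nonzero in $k$. The least such $a$ gives a nonzero term $2ar_at^{a-1}$ in the logarithmic derivative, a contradiction.

Finally, $Y(t)$ distinguishes the two signs. ∎

Thus $P_\lambda=Ae$ for any primitive idempotent $e$ with $\chi_\lambda(e)=1$.

For any idempotent $e$ put $\mathcal C(e)=\{\mu:\chi_\mu(e)=1\}$. The *leading part* of a nonzero element is its nonzero component of least length. Proposition 3.1 gives three facts.

- **(L1)** If the leading part of $v$ involves a shape in $\mathcal C(e)$, then $ve\ne0$.
- **(L2)** The leading part of a nonzero element of $Ae$ involves only shapes in $\mathcal C(e)$.
- **(L3)** $\dim Ae$ is the number of basis elements with shape in $\mathcal C(e)$.

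## 4. Non-rectangular shapes

Let $\partial_{abc}$ be the derivation that sends $T_{a+b+c}$ to $[[T_a,T_b],T_c]$ and kills the other $T_d$, all $Z_d$, and $y$.

**Lemma 4.1.** *For $a,b,c\ge1$ there is $r_{abc}\in M_n$, representing an element of $R$, such that*
$$v*r_{abc}\equiv\partial_{abc}v\pmod{O(j+3)}\qquad\text{for all }v\in M_n\cap O(j).$$

*Proof.* Let $g$ be the iterated group commutator $((\sigma(t_1),\sigma(t_2)),\sigma(t_3))$, where $(u,v)=uvu^{-1}v^{-1}$. Both $g$ and $\tilde g$ equal $1+Q+O(4)$, where
$$Q=\sum_{a,b,c\ge1}[[S_a,S_b],S_c]\,t_1^at_2^bt_3^c .$$
By Lemma 2.1, $X_g$ acts by $z_d\mapsto z_d+O(3)$ and $S_d\mapsto S_d+2Q_d+O(4)$. Take $r_{abc}$ to be the coefficient of $t_1^at_2^bt_3^c$ in $\frac12X_g$. Right multiplication by it strictly increases length, so every $\chi_\lambda$ vanishes on it. ∎

**Proposition 4.2.** *If $e$ is an idempotent and $\lambda\in\mathcal C(e)$ is not rectangular, then $R^{h(\lambda)}e\ne0$.*

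*Proof.* By (L1), it suffices to find an element of $R^{h(\lambda)}\cap O(\ell)$, where $\ell=\ell(\lambda)$, with a nonzero component of shape $\lambda$. We calculate in $M_n$ and then pass to $A$. Write
$$L(a_1,\dots,a_j)=[\cdots[[T_{a_1},T_{a_2}],T_{a_3}],\dots,T_{a_j}].$$

List the parts of $\lambda$ as $a_1,\dots,a_\ell$ in this order: one copy of the largest part $a$, then all smaller parts, then the other copies of $a$. Put $L_\lambda=L(a_1,\dots,a_\ell)$. Modulo the ideal generated by the $T_bT_a$ with $b<a$, the element $L_\lambda$ is $\pm$ a single word, in which all the $T_a$ come first. Since $a\ge2$, the element $Z_{n-|\lambda|}L_\lambda$ is nonzero in $A$. So is $yL_\lambda$ in type $D$ when $|\lambda|=n$.

For $j\ge3$, the sum $a_1+\dots+a_j$ exceeds every part of $\lambda$. Therefore
$$\partial_{a_1+\dots+a_{j-2},\,a_{j-1},\,a_j}\,L(a_1+\dots+a_j,a_{j+1},\dots,a_\ell)=L(a_1+\dots+a_{j-2},a_{j-1},\dots,a_\ell).\tag{7}$$

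*Case 1: $h(\lambda)$ is given by the second line of its definition.* Put $c=n-|\lambda|$. If $\ell$ is odd, start with $Z_cT_{|\lambda|}$. If $\ell$ is even, start with $z_c[S_{|\lambda|-a_\ell},S_{a_\ell}]$, which lies in $R$ because (3) is symmetric in the variables. Lemma 4.1 and (7) then produce an element of $R^{\lfloor\ell/2\rfloor}$ with leading part $Z_cL_\lambda$. For a signed shape, this leading part involves both signs.

*Case 2: $W=D_n$, $n$ is odd and $|\lambda|=n$.* There are no signed shapes, so $\rho=yS_n$ lies in $R$. If $\lambda$ has no even part, start with $\rho$ and use (7). This gives an element of $R^{(\ell+1)/2}=R^{h(\lambda)}$ with leading part $yL_\lambda$.

Now suppose $E=\operatorname{ev}(\lambda)\ge1$. By Lemma 2.1, right multiplication by $\rho$ interchanges $y$ and $z_0$, and sends $S_d$ to $\sum_{i=0}^d(-1)^iS_iS_{d-i}$. This sum is $2S_d+O(2)$ for even $d$. For odd $d$ it is $\sum[S_i,S_{d-i}]$, over even $i$ with $0<i<d$. By induction,
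$$\rho^{E+1}\equiv2^{\binom E2}\,\eta\sum[T_{i_1},[T_{i_2},\dots,[T_{i_E},T_j]\cdots]]\pmod{O(E+2)}.\tag{8}$$
Here $\eta\in\{y,Z_0\}$, and the sum is over compositions $(i_1,\dots,i_E,j)$ of $n$ with all $i_r$ even.

Let $d$ be the largest even part of $\lambda$, and let $b_1,\dots,b_{2r+1}$ be its odd parts. Put $d_j=d+b_1+\dots+b_{2j}$. Use Lemma 4.1 to apply $\partial_{d_{j-1},b_{2j-1},b_{2j}}$ to (8), for $j=r,\dots,1$ in turn. The result lies in $R^{E+1+r}\cap O(\ell)$, and $E+1+r=h(\lambda)$.

Each derivation changes the multiset of letters in a prescribed way. So the component of shape $\lambda$ comes only from the terms of (8) whose letters are indexed by $d_r$, by $b_{2r+1}$, and by the other $E-1$ even parts of $\lambda$. At each step the letter being replaced is the unique largest even letter. The total effect is thus to replace $T_{d_r}$ by $L'=L(d,b_1,\dots,b_{2r})$.

Reduce this component modulo the ideal generated by all $T_bT_i$ with $b$ odd and $i$ even. If $r=0$, each bracket in (8) becomes the word $T_{i_1}\cdots T_{i_E}T_j$. If $r>0$, then $L'\equiv T_dT_{b_1}\cdots T_{b_{2r}}$, and $[L',w]\equiv0$ for every word $w$ that begins with an even letter and ends with an odd one. Only the brackets with $L'$ innermost survive, and they become
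$$T_{i_1}\cdots T_{i_{E-1}}T_dT_{b_1}\cdots T_{b_{2r+1}}.$$
In both cases we obtain $2^{\binom E2}\eta$ times a nonempty sum of distinct words, each beginning with an even letter. Hence the component is nonzero in $A$. ∎

By (1), $\rho$ corresponds to the difference of the two Solomon basis elements of type $A_{n-1}$. The case $\lambda=(2^m,1)$ shows that $\rho^{m+1}\ne0$ in type $D_{2m+1}$. Powers of such a difference were used in type $A$ by Atkinson [At].

**Proof of Theorem B(1).** Let $P_\lambda=Ae$. Every $\mu\in\mathcal C(e)$ has $\mu^\circ=\lambda$, so $h(\mu)\le h(\lambda)$. By (6) and (L2), $R^{h(\lambda)+1}e=0$. Proposition 4.2 gives $R^{h(\lambda)}e\neq0$. ∎

## 5. Rectangular shapes

By (L3), $\dim P_\varnothing=1$. Let $\lambda=(a^\ell)$ be reduced, with $\ell\geq1$. If $p=0$ or $\ell<p$, no other shape reduces to $\lambda$. Then (L3) gives $\dim P_\lambda=1+\delta\leq2$, and Theorem B(2) follows. From now on assume $\ell\ge p>2$.

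The algebra has a $\mathbb Z/2$-grading $A=A^0\oplus A^1$, where $A^0$ is spanned by the $z$-monomials and $A^1$ by the $y$-monomials. Choose a primitive idempotent $f$ of $A^0$ with $\chi_\lambda(f)=1$. By Lemma 3.2, $\mathcal C=\mathcal C(f)$ consists of all shapes that reduce to $(a^\ell)$, with either sign allowed.

If $\lambda$ is unsigned, then $Af\cong P_\lambda$. Otherwise $Af$ is the sum of the two projectives for $(a^\ell)^\pm$, and the grading automorphism interchanges their isomorphism classes. In both cases $\operatorname{LL}(Af)=\operatorname{LL}(P_\lambda)$.

### Step 1. Making the letters commute

Let $\mathfrak c$ be the commutator ideal of $H$, and let $N\subseteq A$ be the image of $(M\mathfrak c)_n$. Substitutions preserve $\mathfrak c$, so $N$ is a right ideal.

The space $N$ is spanned by the coefficients of $X(t)-X(t')$ and $Y(t)-Y(t')$, where $t'$ is a permutation of $t$. The substitutions for $t$ and $t'$ agree modulo $\mathfrak c$. Hence $N$ is also a left ideal.

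Put $\bar A=A/N$, and let $\bar R$ be the image of $R$. The algebra $\bar A$ inherits our basis, with the $T_d$ now commuting and with $yT^\mu=0$ whenever $\mu$ has a part $1$. Proposition 3.1, (L1) and (L2) carry over to $\bar A$.

Elements of $N$ involve only non-rectangular shapes. Suppose that $\bar R^jf=0$, and that $j>h(\mu)$ for every non-rectangular $\mu\in\mathcal C$. Then $R^jf\subseteq N$, and (6) and (L2) force $R^jf=0$.

If $\ell=p$, every shape in $\mathcal C$ is rectangular. If $\ell>p$, every non-rectangular shape in $\mathcal C$ splits to $\lambda'=(pa,a^{\ell-p})$, which is itself non-rectangular. Together with Proposition 4.2, this gives
$$\operatorname{LL}(Af)=\begin{cases}\operatorname{LL}(\bar Af)&(\ell=p),\\ \max\{\operatorname{LL}(\bar Af),\,1+h(\lambda')\}&(\ell>p).\end{cases}$$
It remains to prove that $\operatorname{LL}(\bar Af)=1+s+\delta$. Put $\mathfrak r=f\bar Rf$.

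### Step 2. A filtration by $p$th powers

Let $m_d(\mu)$ be the multiplicity of $d$ in $\mu$, and put $\kappa(\mu)=\sum_d\lfloor m_d(\mu)/p\rfloor$. Bonnafé [Bo] used this statistic for the character ring of the symmetric group. Let $K_j\subseteq\bar A$ be the span of the basis elements with $\kappa\ge j$.

A monomial with $\kappa=j$ is uniquely of the form $(T^\gamma)^pT^\nu$, where $\gamma$ has $j$ parts and all multiplicities of $\nu$ are less than $p$. Each substitution sends $T_d$ to a scalar multiple of $T_d$ plus longer monomials. By the Frobenius identity, it sends $(T^\gamma)^p$ to a scalar multiple of itself plus monomials with $\kappa>j$. So $K_j$ is a right ideal, and $K_j/K_{j+1}$ is a direct sum of right modules $V_\gamma$, one for each $\gamma$.

By uniqueness of base-$p$ expansions, $\nu$ is determined by $\nu^\circ$. Hence the basis elements of $V_\gamma$ with shape in $\mathcal C$ all have the same underlying partition, and so the same length. The radical strictly increases length. Applying (L2) in $V_\gamma$ gives $V_\gamma f\,\mathfrak r=0$. Thus
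$$\bar Af\,\mathfrak r^j\subseteq K_jf.\tag{9}$$

Splitting a part $pd$ raises $\lfloor m_d/p\rfloor$ by one and lowers $\lfloor m_{pd}/p\rfloor$ by at most one. The last splitting on the way to $(a^\ell)$ strictly raises $\kappa$. So $\kappa\le s$ on $\mathcal C$, with equality only for the partition $(a^\ell)$. In particular $K_{s+1}f=0$, and therefore $\mathfrak r^{s+1}=0$.

### Step 3. The upper bound

For two independent sets of variables $t,t'$, Lemma 2.1 gives the following identities in $\bar A$:
$$X(t')*X(t)=\Big(z\prod_i\sigma(t_i)\prod_j\sigma(t'_j)\prod_{i,j}\sigma(t_it'_j)^2\Big)_n,$$
$$X(t')*Y(t)=\Big(y\prod_i\sigma(t_i)\prod_{i,j}\sigma(t_it'_j)\sigma(-t_it'_j)\Big)_n.$$
The first shows that $\bar A^0$ is commutative, so $(1-f)\bar A^0f=0$. The second shows that
$$X(t')*yT^\mu\equiv\prod_{\mu_i\text{ even}}\big(1+2\pi_{\mu_i}(t')\big)\;yT^\mu\pmod{O(\ell(\mu)+1)}.$$
Filter $\bar A^1f$ by length and use (L2). Its composition factors as a left $A^0$-module are all $\chi_\lambda$ if $a$ is even, and all $\chi_\varnothing$ if $a$ is odd.

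If $a$ is even, it follows that $(1-f)\bar Af=0$. If $a$ is odd, then
$$(1-f)\bar Af=\bar A^1f=e_\varnothing\bar A^1f,$$
where $e_\varnothing\in A^0$ is a primitive idempotent for $\chi_\varnothing$. By (L3), $Re_\varnothing=0$. So $\bar R(1-f)\bar Af=0$ in both cases, and induction gives
$$\bar R^{j+1}f=\bar R\,\mathfrak r^j\qquad(j\ge1).$$

Consequently $\bar R^{s+2}f=0$, and $\bar R^{s+1}f=(1-f)\bar R\,\mathfrak r^s$. The latter space is zero if $a$ is even. If $a$ is odd, it lies in $K_sf\cap\bar A^1$ by (9). By (L2), a nonzero element of this intersection has leading part a multiple of $yT_a^\ell$, which requires $\delta=1$. Hence $\bar R^{s+\delta+1}f=0$.

### Step 4. The lower bound

Put $v_j=z_{n-ja}S_a^j$ and $u=v_1$. Then $v_0=1$, and $u$ is the coefficient of $t^a$ in the one-variable polynomial $X(t)$. Let $I$ be the span of the monomials containing a letter of degree less than $a$. This span is the same in both systems of generators. It is a right ideal, and $If=0$ by (L2). Lemma 2.1 gives
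$$v_j*u\equiv2j\,v_j+v_{j+1}\pmod I\qquad(0\le j<\ell).\tag{10}$$
Therefore, in the commutative algebra $\bar A^0$,
$$v_\ell f=\prod_{j=0}^{\ell-1}\big((u-2j)f\big).$$
By (3), $\chi_\lambda(u)=2\ell$. So the $s$ factors with $j\equiv\ell\pmod p$ lie in $\bar R$. Thus $v_\ell f\in\bar R^sf$, and $v_\ell f\ne0$ by (L1). This finishes the case $\delta=0$.

Suppose $\delta=1$. Let $U\subseteq\bar A^0$ be the span of the $Z_0T^\mu$. By Lemma 2.1, $U$ is an ideal of $\bar A^0$, and the map $\theta:U\to\bar A^1$ given by $Z_0T^\mu\mapsto yT^\mu$ is right $A^0$-linear.

The shapes occurring in $\bar A^0/U$ have size less than $n$, so they lie outside $\mathcal C$. Hence $f$ kills this quotient, which means $f\in U$. The element $\theta(f)=\theta(f)f$ lies in $\bar R$, because unsigned characters vanish on $\bar A^1$ and signed characters vanish on $f$. Finally,
$$\theta(f)*(v_\ell f)=\theta(v_\ell f)=(yS_a^\ell)*f,$$
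which is nonzero by (L1). So $\bar R^{s+1}f\ne0$. This proves Theorem B(2). ∎

**Proof of Theorem A for $p\ne2$.** In type $D_{2m+1}$ every shape has $h\le m+1$, since $2\operatorname{ev}(\lambda)+\operatorname{od}(\lambda)\le|\lambda|$. Equality holds for $(2^m,1)$. Now apply (6) and Proposition 4.2.

In the other types, a non-rectangular shape has at most $n-1$ parts, so $h\le\lfloor(n-1)/2\rfloor$. For $n\geq3$, equality holds for $(2,1^{n-2})$. For a rectangular shape we have $s+\delta<n/2$: indeed $s\le n/3$ always, and $s\le n/9$ with $n\ge4$ when $\delta=1$. Theorem B now gives $\operatorname{LL}(A)=1+\lfloor(n-1)/2\rfloor=\lceil n/2\rceil$. ∎

## 6. Characteristic two

Let $p=2$. For a set $J$ of simple reflections, let $F_J$ be the corresponding face of the fundamental chamber, $V_J$ its span, and $\mathbf x_J$ its orbit sum. For $x\in A$ and a union of faces $\Omega$, let $x(\Omega)$ be the sum of the coefficients of $x$ on the faces in $\Omega$.

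The product $\mathbf x_J*x$ involves only the $\mathbf x_K$ with $K\subseteq J$. The coefficient of $\mathbf x_K$ is the coefficient of $F_K$ in $F_J*x$. For $K=J$ it equals $x(V_J)$. For $|K|=|J|-1$ it equals $x(\Omega)$, where $\Omega$ is the open half of $V_K\setminus V_J$ containing $F_K$.

This is a faithful triangular representation, defined over $\mathbb Z$. So $R$ consists of the $x$ with $x(V)=0$ for every flat $V$, and it contains every nilpotent element. Moreover
$$R^j\subseteq\operatorname{span}\{\mathbf x_J:|J|\le n-j\}.\tag{11}$$
In particular $R^{n+1}=0$.

**Lower bounds.** Put $v_j=z_{n-j}S_1^j$, $v_{n+1}=0$ and $u=v_1$. Lemma 2.1 gives $v_j*u=2jv_j+v_{j+1}$ over $\mathbb Z$. So $u^j=v_j$ in characteristic $2$, and $u\in R$.

In type $B$, $u^n$ is the sum of all chambers. Hence $\operatorname{LL}(A)=n+1$. In type $D$, $u^{n-1}=z_1S_1^{n-1}$ is one of the orbit sums (1). Hence $\operatorname{LL}(A)\ge n$.

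**The upper bound in type $D$.** Let $x\in R$, and let $V'\subset V$ be flats whose dimensions differ by one. The values of $x$ on the two halves of $V\setminus V'$ sum to $x(V)-x(V')=0$. Since $p=2$, they are equal. Call the common value $x(V',V)$. It depends only on the $W$-orbit of the pair $(V',V)$.

Any two reflecting hyperplanes of $D_n$ are interchanged by an element of $D_n$:

- If their reflections $r,r'$ do not commute, use $rr'r$.
- If they are $v_i=v_j$ and $v_i=-v_j$, negate $v_i$ and a third coordinate.
- If they are $v_i=\epsilon v_j$ and $v_{i'}=\epsilon'v_{j'}$ with four distinct indices, exchange $v_i\leftrightarrow v_{i'}$ and $v_j\leftrightarrow\epsilon\epsilon'v_{j'}$.

Let $J=\{r,r'\}$ and $x,x'\in R$. By this symmetry there are scalars $\alpha,\beta,\gamma$ with
$$\mathbf x_J*x=\alpha(\mathbf x_{\{r\}}+\mathbf x_{\{r'\}})+\beta\,\mathbf x_\varnothing,\qquad \mathbf x_{\{r\}}*x'=\mathbf x_{\{r'\}}*x'=\gamma\,\mathbf x_\varnothing .$$
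Also $\mathbf x_\varnothing*x'=0$. Thus $\mathbf x_J*x*x'=2\alpha\gamma\,\mathbf x_\varnothing=0$. For $|J|<2$, triangularity already gives $\mathbf x_JR^2=0$. By (11), $R^n=R^{n-2}R^2=0$. This completes the proof of Theorem A.

**The projective modules.** Over $\mathbb Q$, the diagonal characters of the integral representation above are the $\chi_\lambda$ of (3). By Jordan–Hölder, each occurs as often as there are basis elements of shape $\lambda$. We reduce their values on orbit sums modulo $2$.

By (3), $\chi_\lambda(z_cS^\alpha)$ is even whenever $\alpha\ne\varnothing$. In type $D$, the value on $\frac12(z_0\pm y)S^\alpha$ is zero unless $|\lambda|=n$, and it is then divisible by $2^{\ell(\lambda)-1}$. For the partition $\lambda=(n)$, this value is zero unless $\alpha=(n)$. In that case it is $0$ or $2$ for even $n$, and $1$ for odd $n$.

So all these characters are congruent to $\chi_\varnothing$, except for $\chi_{(n)}$ in type $D_n$ with $n$ odd. Outside that case $A$ is local.

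In that case $\chi_{(n)}$ occurs twice, for $Z_0T_n$ and $yT_n$. Its projective cover $Ae$ therefore has dimension $2$, and so Loewy length $2$. The only other indecomposable projective must then have Loewy length $\operatorname{LL}(A)=n$. This completes the proof of Theorem B. ∎

## References

[At] M. D. Atkinson, *Solomon's descent algebra revisited*, Bull. London Math. Soc. 24 (1992).

[APW] M. D. Atkinson, G. Pfeiffer, S. J. van Willigenburg, *The $p$-modular descent algebras*, Algebr. Represent. Theory 5 (2002).

[AW] M. D. Atkinson, S. J. van Willigenburg, *The $p$-modular descent algebra of the symmetric group*, Bull. London Math. Soc. 29 (1997).

[BB] F. Bergeron, N. Bergeron, *A decomposition of the descent algebra of the hyperoctahedral group I*, J. Algebra 148 (1992).

[Bi] T. P. Bidigare, *Hyperplane arrangement face algebras and their associated Markov chains*, Ph.D. thesis, University of Michigan, 1997.

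[BL] D. J. Benson, K. J. Lim, *Projective modules and cohomology for integral basic algebras*, arXiv:2407.05531.

[Bo] C. Bonnafé, *A note on the Grothendieck ring of the symmetric group*, arXiv:math/0511043.

[BP] C. Bonnafé, G. Pfeiffer, *Around Solomon's descent algebras*, Algebr. Represent. Theory 11 (2008).

[Br] K. S. Brown, *Semigroups, rings, and Markov chains*, J. Theoret. Probab. 13 (2000).

[BW] N. Bergeron, S. J. van Willigenburg, *A multiplication rule for the descent algebra of type D*, J. Algebra 206 (1998).

[Ch] C.-O. Chow, *Noncommutative symmetric functions of type B*, Ph.D. thesis, MIT, 2001.

[EL] K. Erdmann, K. J. Lim, *The representation type of the descent algebras*, arXiv:2604.21619.

[G+] I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh, J.-Y. Thibon, *Noncommutative symmetric functions*, Adv. Math. 112 (1995).

[GR] A. M. Garsia, C. Reutenauer, *A decomposition of Solomon's descent algebra*, Adv. Math. 77 (1989).

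[S1] F. V. Saliola, *The Loewy length of the descent algebra of type D*, arXiv:0708.4070.
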